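\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
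\newcommand{\sT}{\mathsf{T}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\WF}{WF}

\title[BFV data on boundaries of arbitrary causal type]{Palatini--Cartan gravity and its BFV data on boundaries of arbitrary causal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first-class constraints and the Batalin--Fradkin--Vilkovisky (BFV) data of Palatini--Cartan gravity are constructed, in every space--time dimension greater than three, on closed boundaries whose induced metric may degenerate and change signature. The only requirement is that no lightlike geodesic be trapped in the set where this metric degenerates. It holds automatically in a strongly causal space--time, and an example shows that it cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
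This article describes the reduced phase space of Palatini--Cartan (PC) gravity, together with its Batalin--Fradkin--Vilkovisky (BFV) formulation, on a closed boundary that may have spacelike, timelike and lightlike parts. The space--time dimension is any $N\geq 4$.

Our starting point is the work of Canepa, Cattaneo and Schiavina \cite{CCS}, which builds on \cite{KT,CS19}. They fix a representative of the boundary connection by a \emph{structural constraint}, prove that the remaining constraints are of first class, and write down an explicit BFV action. All of this requires the induced metric $g^\partial$ to be nondegenerate at every point. For a theory that is meant to be cut and glued along hypersurfaces \cite{CMR}, this is a serious restriction. It rules out the smooth boundary of every compact region of Minkowski space, because such a boundary is lightlike where a linear function with lightlike gradient attains its maximum.

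Lightlike boundaries were studied by Canepa, Cattaneo and Tecchiolli \cite{CCT}, who found an additional, second-class constraint. Recently Hrytseniak, Mrini, Riello and Schiavina \cite{HMRS} carried out the reduction of four-dimensional Einstein--Hilbert theory on a lightlike hypersurface with corners. Formal solutions of Einstein's equations along lightlike hypersurfaces are constructed in \cite{MS}. The BFV description of lightlike and type-changing boundaries was left open in \cite{CS16}. Presymplectic versions of the BFV data are known, see e.g.\ \cite{GK}, but to our knowledge no symplectic one has been obtained for such boundaries. The closest result on type-changing boundaries is due to Cattaneo and Mnev \cite{CM} and concerns the scalar field in two dimensions.

We replace nondegeneracy of $g^\partial$ by a \emph{nontrapping} condition: the set where $g^\partial$ degenerates should contain no inextendible lightlike geodesic. The condition depends only on $g^\partial$. It holds in the setting of \cite{CCS}, and it holds for every closed hypersurface in a strongly causal space--time, however irregular its lightlike locus may be. We also replace the structural constraint by its infinite prolongation, which adds nothing when $g^\partial$ is nondegenerate. We then prove the following.
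\begin{enumerate}
\item The prolonged structural constraint cuts out a formally smooth symplectic subspace of the geometric phase space (Theorem \ref{thm:structural}).
\item On this subspace the remaining constraints are of first class. Their characteristic distribution consists exactly of the gauge transformations, and they are independent up to the finite-dimensional space of Killing fields (Theorem \ref{thm:firstclass}).
\item The formula of \cite{CCS} for the action defines a BFV structure (Theorem \ref{thm:BFV}).
\end{enumerate}

One would like to have these results with no hypothesis at all. The master equation does hold in that generality. The other results do not: they fail on a flat lightlike torus (Proposition \ref{prop:trapped}). The infinite prolongation is also unavoidable, since already for the simplest change of signature no constraints of finite order characterise the boundary values of solutions (Proposition \ref{prop:infinite}). Smoothness and reduction are understood formally, as explained in Remark \ref{rem:conventions}; we do not construct Fr\'echet charts.

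Several ingredients are classical. The prolongation is a version of the constraint algorithm of \cite{GNH}, and boundary data that extend to a collar are considered in \cite{CMR,CM}. The BFV action is obtained as the Noether charge of a gauge-fixed Lagrangian, as in \cite{HT}. For spacelike boundaries, the metric counterpart of Theorem \ref{thm:firstclass} is part of the theory of Fischer, Marsden and Moncrief \cite{FMM}. Our analysis follows the solvability theory of Duistermaat and H\"ormander \cite{DH} and uses Dencker's notion of a system of real principal type \cite{Dencker}. What is new is its application to the structural constraints: the obstructions to solving them, and the degenerate directions of the two-form, both produce singularities that would have to travel inside the conormal bundle of the boundary forever.

\subsection{Structure of the paper}
Section \ref{s:overview} fixes the notation, recalls the nondegenerate case and introduces the prolonged structural constraint and the nontrapping condition. Section \ref{s:technical} contains the analytic tools; the longer proofs are in Appendix \ref{s:appendix}. The constraints are analysed in Section \ref{s:constraints} and the BFV data are constructed in Section \ref{s:BFV}. Section \ref{s:limits} presents the two counterexamples.

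\section{An overview}\label{s:overview}

\subsection{Palatini--Cartan theory near the boundary}
Let $\Sigma$ be a closed oriented manifold of dimension $N-1\geq3$, and let $\calV\to\Sigma$ be an oriented vector bundle of rank $N$ with a Lorentzian fibre metric $\eta$. As in \cite{CCS}, $\Omega_\partial^{i,j}$ is the space of $i$-forms on $\Sigma$ with values in $\bigwedge^j\calV$. Products are wedge products, graded commutative for the total degree $i+j$. We identify $\bigwedge^N\calV$ with the scalars and $\bigwedge^2\calV$ with $\mathfrak{so}(\calV)$, whose action is written $[\cdot,\cdot]$. We set $e^{[k]}=e^k/k!$.

Fix an orthogonal connection $\omega_0$, with covariant derivative $\nabla$, and a section $e_n$ of $\calV$. Let $\mathcal U\subset\Omega_\partial^{1,1}$ be the set of coframes $e$ such that $e(T\Sigma)$ and $e_n$ span $\calV$. Every injective $e$ lies in such a set. The boundary metric is $g^\partial=e^*\eta$.

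We pull $\calV$, $\omega_0$ and $e_n$ back to $\Sigma\times\mathbb R$, where $t$ is the second coordinate and a dot denotes $\partial_t$. Write the bulk fields as $\be=e+dt\,e_t$ and $\bom=\omega+dt\,\omega_t$, and put $q=(e,\omega)$, $n=(e_t,\omega_t)$. The PC Lagrangian is $L=\be^{[N-2]}F_\bom-\Lambda\be^{[N]}$. An integration by parts gives
\begin{equation}\label{e:L}
\sL:=\int_\Sigma\iota_{\partial_t}L=\alpha(\dot q)+\langle\sC(q),n\rangle,\qquad \alpha=\int_\Sigma e^{[N-2]}\delta\omega,
\end{equation}
where the constraints are
\[
\langle\sC(q),(\mu,c)\rangle=\int_\Sigma \mu\bigl(e^{[N-3]}F_\omega-\Lambda e^{[N-1]}\bigr)+c\,e^{[N-3]}d_\omega e .
\]
We write $\varpi_0=\delta\alpha$.

A gauge parameter is a triple $\gamma=(\xi,\lambda,c)$, where $\bxi=\xi+\lambda\partial_t$ is a vector field and $c$ is a section of $\bigwedge^2\calV$. Equivalently, it is the invariant vector field on the orthonormal frame bundle that covers $\bxi$ and on which $\omega_0$ takes the value $c$. It acts on the fields by the Lie derivative $\rho_\gamma$. In terms of
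\[
B\gamma=(\mu,c'):=\bigl(\iota_\bxi\be,\;c+\iota_\bxi(\bom-\omega_0)\bigr),
\]
which is an invertible algebraic function of $\gamma$, we have
\begin{gather}
\rho_\gamma\be=d_\bom\mu+\iota_\bxi d_\bom\be-[c',\be],\qquad \rho_\gamma\bom=d_\bom c'+\iota_\bxi F_\bom,\label{e:rho}\\
\rho_\gamma n=B\dot\gamma+\nabla_\bxi n-[c,n].\label{e:rhon}
\end{gather}
Since $\rho_\gamma L=d\iota_\bxi L$, the functional $K_\gamma=\int_\Sigma\iota_\bxi L$ satisfies
\begin{equation}\label{e:noether}
\rho_\gamma\sL=\partial_tK_\gamma,\qquad K_\gamma-\alpha(\rho_\gamma q)=\langle\sC,B\gamma\rangle .
\end{equation}
For the second identity, insert \eqref{e:rho} and integrate $e^{[N-2]}d_\omega c'$ by parts.

The \emph{temporal gauge} is $n=n_0:=(e_n,0)$. In this gauge $\langle\sC,B\gamma\rangle=L_c+P_\xi+H_\lambda$, where
\begin{gather*}
L_c=\langle\sC,(0,c)\rangle,\qquad P_\xi=\langle\sC,(\iota_\xi e,\iota_\xi(\omega-\omega_0))\rangle,\qquad H_\lambda=\langle\sC,(\lambda e_n,0)\rangle
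\end{gather*}
are the constraints of \cite{CCS}, up to normalisation. By \eqref{e:rhon}, $\gamma$ preserves the gauge if and only if
\begin{equation}\label{e:residual}
\dot\gamma=\sz(\gamma):=B^{-1}(Z,0)=\bigl(Z^{(a)}\partial_a,\;Z^{(n)},\;-Z^{(a)}(\omega-\omega_0)_a\bigr),\qquad Z=[c,e_n]-\nabla_\xi e_n .
\end{equation}
Here $Z=Z^{(a)}e_a+Z^{(n)}e_n$. Equation \eqref{e:residual} is a linear ordinary differential equation at each point of $\Sigma$.

\subsection{The nondegenerate case}
Let $W$ be multiplication by $e^{N-3}$ on $\Omega_\partial^{1,2}$. We use three pointwise facts from \cite[Section 3]{CCS}.
\begin{itemize}
\item[(A)] The map $W$ is onto $\Omega_\partial^{N-2,N-1}$, and multiplication by $e^{N-3}$ is injective on $\Omega_\partial^{1,1}$.
\item[(B)] In the bulk, multiplication by $\be^{N-3}$ is injective on $\calV$-valued two-forms.
\item[(C)] If $g^\partial$ is nondegenerate, every element of $\Omega_\partial^{N-2,N-2}$ can be written uniquely as $e^{N-3}u+e_ne^{N-4}[v,e]$ with $u\in\Omega_\partial^{1,1}$ and $v\in\Ker W$.
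\end{itemize}
By (A), the kernel of $\varpi_0$ consists of the translations of $\omega$ by $\Ker W$. The quotient is the \emph{geometric phase space} $F_{PC}=\{(e,[\omega])\}$. By (C), if $g^\partial$ is nondegenerate, each class $[\omega]$ has exactly one representative satisfying the \emph{structural constraint}
\begin{equation}\label{e:structural}
e_ne^{N-4}d_\omega e\in e^{N-3}\,\Omega_\partial^{1,1}.
\end{equation}
The constraint analysis of \cite{CCS} rests on this choice. Where $g^\partial$ degenerates, both its existence and its uniqueness fail \cite{CCT}.

\subsection{Prolongation and nontrapping}
Varying $q$ in \eqref{e:L} at $n=n_0$ gives the evolution equations $\sE(q)=(\sE_e,\sE_\omega)=0$, with
\begin{equation}\label{e:evolution}
\begin{split}
\sE_e&=e^{[N-3]}\dot\omega+e_n\bigl(e^{[N-4]}F_\omega-\Lambda e^{[N-2]}\bigr),\\
\sE_\omega&=e^{[N-3]}(d_\omega e_n-\dot e)-e_ne^{[N-4]}d_\omega e .
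\end{split}
\end{equation}
Condition \eqref{e:structural} says that $\sE_\omega=0$ can be solved for $\dot e$ at $t=0$. We ask that \eqref{e:evolution} be solvable to all orders.

\begin{definition}
Let $\calP$ be the set of formal power series $q(t)$, with smooth coefficients and $e(0)\in\mathcal U$, that solve $\sE(q)=0$. The initial value $q(0)$ of such a series is said to satisfy the \emph{prolonged structural constraint}. Let $\calC\subset\calP$ be the subset where $\sC(q(0))=0$. The form $\varpi_0$ is pulled back to $\calP$ by evaluation at $t=0$.
\end{definition}

\begin{lemma}\label{lem:cauchy}
The set $\calC$ consists of the formal solutions of all the Euler--Lagrange equations in temporal gauge. Every formal solution with $e(0)\in\mathcal U$ is brought to this gauge by a transformation that is the identity over $\Sigma$.
\end{lemma}
\begin{proof}
Let $q\in\calP$ and let $\gamma$ solve \eqref{e:residual}. By \eqref{e:noether},
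\[
\partial_t\langle\sC,B\gamma\rangle=\langle\sE,\rho_\gamma q\rangle+\langle\sC,\rho_\gamma n\rangle=0 .
\]
As $\gamma(0)$ is arbitrary, $\sC(q(0))=0$ implies that $\sC(q(t))$ vanishes to all orders. For the second claim, use as $t$-lines the geodesics with initial velocity $\be^{-1}(e_n)$, and trivialise $\calV$ along them by parallel transport.
\end{proof}

\begin{remark}\label{rem:conventions}
We treat $\calP$, $\calC$ and the graded space $\calF$ of Section \ref{s:BFV} as solution spaces of their equations. Points may have coefficients in a finite-dimensional graded commutative local algebra $\mathcal O$ with residue field $\mathbb R$. Tangent vectors are solutions of the linearised equations. An identity between local forms holds on the space if it holds modulo the equations and their variations. A closed two-form is \emph{symplectic} if it has no kernel on the tangent space at any real point. The space is \emph{formally smooth} if points with coefficients in a quotient of $\mathcal O$ always lift to $\mathcal O$. This is so whenever the linearised equations at the underlying real point are surjective, as one sees by solving for one power of the maximal ideal at a time.
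\end{remark}

Let $\Sigma_0$ be the zero set of $\det g^\partial$, and let $\Sigma_{00}\subset\Sigma_0$ be the set where its differential vanishes too. If $g$ is a Lorentzian metric near $\Sigma=\{t=0\}$ inducing $g^\partial$, write
\[
g^{-1}dt=V+\Delta\,\partial_t,
\]
with $V$ tangent to the slices. On $\Sigma$ we have $\Delta=\det g^\partial/\det g$, and along $\Sigma_0$ the vector field $V$ spans the kernel of $g^\partial$.

\begin{definition}
A coframe $e$ is \emph{trapping} if $\Sigma_{00}$ contains a complete integral curve of $V$, and \emph{nontrapping} otherwise.
\end{definition}

Since $\Sigma_{00}$ is compact, this depends only on $g^\partial$. We write covectors as $\zeta=k+\tau\,dt$ with $k\in T^*\Sigma$, set $p(\zeta)=g^{-1}(\zeta,\zeta)$, and denote by $N^*\Sigma$ the conormal bundle without its zero section.

\begin{lemma}\label{lem:trapping}
The following are equivalent: \emph{(1)} $e$ is trapping; \emph{(2)} a maximal integral curve of the Hamiltonian vector field of $p$ lies in $N^*\Sigma\cap\{p=0\}$; \emph{(3)} $\Sigma_0$ contains an inextendible lightlike geodesic of $g$.
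\end{lemma}
\begin{proof}
At a point of $N^*\Sigma$, Hamilton's equations for $p$, divided by $2\tau$, read
\[
x'=V,\qquad t'=\Delta,\qquad k'=-\tfrac12\tau\,d_\Sigma\Delta,\qquad \tau'=-\tfrac12\tau\,\partial_t\Delta .
\]
A curve therefore stays in $N^*\Sigma$ exactly as long as $x$ follows $V$ inside $\Sigma_{00}$. The last equation is linear, so $\tau$ reaches neither $0$ nor $\infty$ at a finite value of the parameter. Hence (1) and (2) are equivalent. At a point of $\Sigma_0$ the only lightlike direction tangent to $\Sigma$ is $V=g^{-1}dt$, so (2) and (3) are equivalent.
\end{proof}

Thus $e$ is nontrapping if $g^\partial$ is nondegenerate, or if $\det g^\partial$ has only simple zeros. In a strongly causal space--time no inextendible causal curve stays in a compact set \cite[Section 6.4]{HE}, so \emph{every closed hypersurface in such a space--time is nontrapping}.

\section{Technical results}\label{s:technical}
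The proofs of Lemmas \ref{lem:symbol}, \ref{lem:layers} and \ref{lem:closed} are given in Appendix \ref{s:appendix}.

In this section $q$ is any formal series with $e(0)\in\mathcal U$; it need not solve \eqref{e:evolution}. By Borel's lemma we extend it to $\Sigma\times I$, where $I\ni0$ is an open interval so small that $\be=e+dt\,e_n$ is a coframe, and we take $g=\be^*\eta$. Other formal series are extended in the same way when needed. A function is \emph{flat} if it vanishes to infinite order at $t=0$.

Let $D=D_q$ be the linearisation of $\sE$, acting on variations $X=(u,w)$ of $(e,\omega)$. It is the Hessian of an action functional, so it is formally self-adjoint. Its only term with a $t$-derivative is $J\partial_t$, where $\langle Y,JX\rangle=\varpi_0(Y,X)$. If $\vartheta(t)$ is the Heaviside function and $\delta_0=\dot\vartheta$, we obtain
\begin{equation}\label{e:jump}
D(\vartheta X)=\vartheta\,DX+\delta_0\,JX(0).
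\end{equation}

Introduce the weights $s_e=1$ and $s_\omega=0$. The entry $D_{ij}$, for $i,j\in\{e,\omega\}$, has order at most $s_i+s_j$. Let $\sigma_{ij}(\zeta)$ be its part of that order, with $\partial_\mu$ replaced by $\zeta_\mu$.

\begin{lemma}\label{lem:symbol}
There is a matrix $\tilde\sigma(\zeta)$, smooth in the base point, whose $(i,j)$ entry is a homogeneous polynomial in $\zeta$ of degree $6-s_i-s_j$, such that $\tilde\sigma\sigma=\tau^4p\,\mathrm{Id}$.
\end{lemma}

Let $\Gamma=\{\tau\neq0\}\subset T^*(\Sigma\times I)$, and let $\WF_s$ denote the $H^s$ wave front set. We say that a distribution $U$ is $H^s$ \emph{in} $\Gamma$ if $\WF_s(U)\cap\Gamma=\emptyset$, and \emph{smooth in} $\Gamma$ if this holds for all $s$. Since $\partial_t$ is elliptic in $\Gamma$, every element of $C^\infty(I;H^r(\Sigma))$ is smooth in $\Gamma$.

The distributions supported in $\Sigma$ are the finite sums $\ell=\sum_j\ell_j\delta_0^{(j)}$ with $\ell_j\in\mathcal D'(\Sigma)$. They form the dual of the Fr\'echet space of formal series. We call $U$ \emph{layered} if $U=\ell+\vartheta f$, with $\ell$ supported in $\Sigma$ and $f\in C^\infty(I;H^r(\Sigma))$ for some $r$.

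\begin{lemma}\label{lem:layers}
Let $U=\ell+\vartheta f$ be layered and let $s\in\mathbb R$.
\begin{enumerate}
\item The set $\WF_s(U)\cap\Gamma$ lies over $\Sigma$. If it contains $k+\tau\,dt$ with $k\neq0$, then it contains $k+\tau'dt$, over the same point, for every $\tau'\neq0$.
\item If $U$ is $H^s$ in $\Gamma$, then $\ell\in H^s$, $f(0)\in H^{s-1/2}(\Sigma)$, and $\partial_t^jf(0)=0$ for $0\leq j\leq s-\frac12$.
\end{enumerate}
\end{lemma}

We need the propagation of singularities in the following form. Let $R$ be a properly supported classical pseudodifferential operator of order $m$ on a vector bundle, with principal symbol $r\,\mathrm{Id}$ and $r$ real. In the complement of $\WF_{s-m+1}(RU)$, the set $\WF_s(U)$ is contained in $\{r=0\}$ and is invariant under the Hamiltonian flow of $r$. See \cite[Section 6.1]{DH} and \cite[Theorem 26.1.4]{Hor}; the argument is unchanged for systems with scalar principal symbol, cf.\ \cite{Dencker}.

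\begin{proposition}\label{prop:regularity}
Let $e(0)$ be nontrapping and let $U=(U_e,U_\omega)$ be layered. If $(DU)_e$ is $H^{s-1}$ and $(DU)_\omega$ is $H^s$ in $\Gamma$, then $U_e$ is $H^s$ and $U_\omega$ is $H^{s-1}$ in $\Gamma$.
\end{proposition}
\begin{proof}
Let $\widetilde D$ be a differential operator with weighted symbol $\tilde\sigma$. Let $G=\mathrm{diag}(G_1,1)$, where $G_1$ is properly supported and elliptic of order one, with scalar principal symbol, and let $G^{-1}$ be a parametrix. By Lemma \ref{lem:symbol}, the operator $R=G\widetilde DDG^{-1}$ has order $6$ and principal symbol $-\tau^4p\,\mathrm{Id}$. By hypothesis $RGU$ is $H^{s-6}$ in $\Gamma$. Therefore
\[
\mathcal W:=\WF_{s-1}(GU)\cap\Gamma=\bigl(\WF_s(U_e)\cup\WF_{s-1}(U_\omega)\bigr)\cap\Gamma
\]
is contained in $\{p=0\}$, and within $\Gamma$ it is invariant under the Hamiltonian flow of $p$.

By Lemma \ref{lem:layers}(1), $\mathcal W$ lies over $\Sigma$. Suppose that it contains a covector with $k\neq0$. Then $p(k+\tau'dt)=0$ for all $\tau'\neq0$, so $p$ vanishes on the plane spanned by $k$ and $dt$. This is impossible in Lorentzian signature. Hence $\mathcal W\subset N^*\Sigma$.

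Since $N^*\Sigma\subset\Gamma$, the set $\mathcal W=\WF_{s-1}(GU)\cap N^*\Sigma$ is closed among all nonzero covectors. On a maximal integral curve, the parameters belonging to $\mathcal W$ thus form a set that is both open and closed. If $\mathcal W$ were not empty it would contain a whole maximal integral curve, contradicting Lemma \ref{lem:trapping}.
\end{proof}

Together with Lemma \ref{lem:layers}(2) this gives the form in which the result is mostly used.

\begin{corollary}\label{cor:regularity}
Let $e(0)$ be nontrapping and let $U=\ell+\vartheta f$ be layered. If $DU$ is $H^s$ in $\Gamma$, then $\ell\in H^{s-1}$ and $f(0)\in H^{s-3/2}(\Sigma)$. If $DU$ is smooth in $\Gamma$, then $\ell=0$ and $f$ is flat.
\end{corollary}

Finally, let $E$ and $F$ be finite direct sums of spaces of smooth sections over $\Sigma$ and of spaces of formal series of such sections. The dual of $E$ is the union of the Hilbert spaces $E^*_s$ of its elements of class $H^s$, on $\Sigma$ or on $\Sigma\times I$ respectively. The same holds for $F$. We denote annihilators by ${}^\circ$.

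\begin{lemma}\label{lem:closed}
Let $\calT\colon E\to F$ be linear and continuous. Suppose that for every $s$ there is an $s'$ such that $\calT^*y\in E^*_s$ implies $y\in F^*_{s'}$. Then $\Ima\calT=(\Ker\calT^*)^\circ$ and $\Ima\calT^*=(\Ker\calT)^\circ$.
\end{lemma}

\section{Constraint analysis on a boundary of arbitrary causal type}\label{s:constraints}

\subsection{The prolonged structural constraint}
From now on $\Ker D$ refers to the action of $D$ on formal series, so that $T_q\calP=\Ker D_q$.

\begin{theorem}\label{thm:structural}
Let $q\in\calP$ and suppose that $e(0)$ is nontrapping.
\begin{enumerate}
\item The series $q$ is the only element of $\calP$ with image $(e(0),[\omega(0)])$ in $F_{PC}$.
\item The operator $D_q$ is surjective on formal series. In particular, $\calP$ is formally smooth at $q$.
\item The form $\varpi_0$ is nondegenerate on $T_q\calP$.
\end{enumerate}
\end{theorem}
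\begin{proof}
(1) Let $q'\in\calP$ have the same image. Put $X=(u,w)=q-q'$, and let $\bar D$ be the linearisation at $(q+q')/2$. We have $u(0)=0$ and $w(0)\in\Ker W$, so $JX(0)=0$ and $\bar D(\vartheta X)=\vartheta\bar DX$. Suppose that
\[
u=O(t^{m+1}),\qquad w=O(t^m),
\]
which is true for $m=0$. Expanding $\sE(q)-\sE(q')=0$ around the midpoint expresses $\bar DX$ through terms of degree at least three in $X$. By \eqref{e:evolution}, the terms of lowest order in $t$ are of type $u^2\dot w$ and $uw^2$ in the first component, and of type $u^2\dot u$ and $u^2w$ in the second. Thus
\[
(\bar DX)_e=O(t^{3m+1}),\qquad(\bar DX)_\omega=O(t^{3m+2}).
\]
If a smooth function is $O(t^j)$, its product with $\vartheta$ is locally $H^j$. So Proposition \ref{prop:regularity} applies to $\vartheta X$ with $s=3m+2$, and Lemma \ref{lem:layers}(2) gives $u=O(t^{3m+2})$ and $w=O(t^{3m+1})$. This is the assumption with $3m+1>m$ in place of $m$. By induction $X=0$.

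(2) The transpose of $D$ is $D$ itself, acting on distributions supported in $\Sigma$. By Corollary \ref{cor:regularity} it is injective and satisfies the hypothesis of Lemma \ref{lem:closed}. Hence $D$ is onto.

(3) Let $X\in\Ker D$ be orthogonal to $\Ker D$. This means that $\delta_0JX(0)$ annihilates $\Ker D$. By Lemma \ref{lem:closed}, $\delta_0JX(0)=D\ell$ for some $\ell$ supported in $\Sigma$. By \eqref{e:jump},
\[
D(\vartheta X-\ell)=\vartheta DX,
\]
and the right-hand side is smooth because $DX$ is flat. Corollary \ref{cor:regularity} shows that $X$ is flat, i.e., zero as a formal series.
\end{proof}

Over nontrapping coframes we may therefore regard $\calP$ as a symplectic subspace of $F_{PC}$. Each of its points comes with a distinguished representative of $[\omega]$, on which the constraints are evaluated.

\subsection{The constraints and their characteristic distribution}
Let $q\in\calC$, and let $\sC'Y$ be the derivative of $\sC$ at $q(0)$ in the direction $Y(0)$. Then
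\[
T_q\calC=\{Y\in T_q\calP:\sC'Y=0\}.
\]
Let $\mathfrak g$ be the space of smooth triples $\gamma_0=(\xi,\lambda,c)$ on $\Sigma$. We set $\varrho(\gamma_0)=\rho_\gamma q$, where $\gamma$ solves \eqref{e:residual} with initial value $\gamma_0$. The kernel $\mathfrak k$ of $\varrho$ is the space of formal Killing fields of $q$.

\begin{theorem}\label{thm:firstclass}
Let $q\in\calC$.
\begin{enumerate}
\item The image of $\varrho$ lies in $T_q\calC$, and $\varpi_0(\varrho(\gamma_0),Y)=\langle\sC'Y,B\gamma_0\rangle$ for all $Y\in T_q\calP$. In particular, $T_q\calC$ is coisotropic in $T_q\calP$.
\end{enumerate}
If $e(0)$ is nontrapping, then moreover:
\begin{enumerate}\setcounter{enumi}{1}
\item The symplectic orthogonal of $T_q\calC$ in $T_q\calP$ equals $\Ima\varrho$.
\item The space $\mathfrak k$ is finite dimensional, and $\sC'(T_q\calP)$ is the annihilator of $B\mathfrak k$. If $\mathfrak k=0$, then $\calC$ is formally smooth at $q$.
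\end{enumerate}
\end{theorem}
\begin{proof}
We begin with two observations that hold for $\gamma_0\in H^r(\Sigma)$, with $r$ arbitrary. Equation \eqref{e:residual} contains no derivatives along $\Sigma$, so its solution $\gamma$ lies in $C^\infty(I;H^r)$, and $f:=\rho_\gamma q$ lies in $C^\infty(I;H^{r-1})$.

First, by \eqref{e:rho}, $f(0)$ is $d_\omega(B\gamma_0)$ plus terms algebraic in $B\gamma_0$. It is thus the covariant derivative of $B\gamma_0$ for some connection on $\calV\oplus\bigwedge^2\calV$. It follows that $\mathfrak k$ is finite dimensional and, by elliptic regularity, that
\begin{equation}\label{e:elliptic}
f(0)\in H^s\quad\Longrightarrow\quad\gamma_0\in H^{s+1}.
\end{equation}

Second, let $\widehat D$ be the linearisation of the full Euler--Lagrange equations in the variables $(q,n)$. By \eqref{e:L},
\[
\widehat D(X,\nu)=(DX+\sC'^*\nu,\;\sC'X),
\]
where $\sC'$ is taken at each value of $t$. By covariance, $\widehat D$ applied to the gauge variation with parameter $\gamma$ is the Lie derivative of the Euler--Lagrange expressions. This is a first-order operator in $\gamma$, and its coefficients are flat by Lemma \ref{lem:cauchy}. Apply this identity of differential operators to $\vartheta\gamma$. By \eqref{e:rho} and \eqref{e:rhon} we have $\rho_{\vartheta\gamma}q=\vartheta f$ and $\rho_{\vartheta\gamma}n=\delta_0B\gamma_0$. Hence
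\begin{equation}\label{e:key}
D(\vartheta f)+\delta_0\,\sC'^*B\gamma_0\in C^\infty(I;H^{r-1}(\Sigma)).
\end{equation}

(1) Let $\gamma_0$ be smooth. The same identity, applied to $\gamma$, shows that $Df$ and $\sC'f$ are flat, so $f\in T_q\calC$. Comparing \eqref{e:key} with \eqref{e:jump} gives $Jf(0)=-\sC'^*B\gamma_0$, which is the stated formula. A vector orthogonal to $T_q\calC$ is orthogonal to $\Ima\varrho$, so it is annihilated by $\sC'$.

(3) Consider $\calT Y=(DY,\sC'Y)$, whose kernel is $T_q\calC$. Its transpose is
\[
\calT^*(\ell,B\gamma_0)=D\ell+\delta_0\,\sC'^*B\gamma_0 .
\]
By \eqref{e:key}, this differs from $D(\ell-\vartheta f)$ by a distribution that is smooth in $\Gamma$. If $\calT^*(\ell,B\gamma_0)\in H^s$, then Corollary \ref{cor:regularity} and \eqref{e:elliptic} give $\ell\in H^{s-1}$ and $\gamma_0\in H^{s-1/2}$. So Lemma \ref{lem:closed} applies to $\calT$.

If $\calT^*(\ell,B\gamma_0)=0$, the same corollary shows that $\ell=0$ and that $f$ is flat, whence $\gamma_0\in\mathfrak k$. Conversely, $\sC'^*B\gamma_0=-Jf(0)=0$ for $\gamma_0\in\mathfrak k$. Thus $\Ima\calT$ is the annihilator of $\{0\}\times B\mathfrak k$, which proves (3).

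(2) One inclusion follows from (1). Let $X\in T_q\calP$ be orthogonal to $T_q\calC=\Ker\calT$. By Lemma \ref{lem:closed} there are distributions $\ell$ and $\gamma_0$ with
\[
\delta_0JX(0)=D\ell+\delta_0\,\sC'^*B\gamma_0 .
\]
By \eqref{e:jump} and \eqref{e:key}, $D(\vartheta(X+f)-\ell)$ is smooth in $\Gamma$. Corollary \ref{cor:regularity} shows that $X+f$ is flat. In particular $f(0)$ is smooth, so $\gamma_0$ is smooth by \eqref{e:elliptic}, and $X=-\varrho(\gamma_0)$.
\end{proof}

\section{The BFV data}\label{s:BFV}

\subsection{Fields and action}
We now let $\gamma=(\xi,\lambda,c)$ be odd, of ghost number $1$. We add the dual densities $\gamma^\dag=(\xi^\dag,\lambda^\dag,c^\dag)$, odd of ghost number $-1$, and write $\Phi=(q,\gamma,\gamma^\dag)$. Ghost parity produces no sign when passing a form or the differential $\delta$. An identity involving an odd vector field $Q$ is read through the even field $\epsilon Q$, with $\epsilon$ an odd constant; for example, $\iota_Q\varpi=\delta S$ means $\iota_{\epsilon Q}\varpi=\delta(\epsilon S)$. Define
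\[
\theta=\alpha+\langle\gamma^\dag,\delta\gamma\rangle,\qquad\varpi=\delta\theta,
\]
and
\begin{equation}\label{e:S}
\begin{split}
S={}&L_c+P_\xi+H_\lambda+\int_\Sigma \xi_a^\dag\bigl(\xi^b\partial_b\xi^a+\lambda Z^{(a)}\bigr)+\lambda^\dag\bigl(\xi^b\partial_b\lambda+\lambda Z^{(n)}\bigr)\\
&+\int_\Sigma c^\dag\Bigl(\nabla_\xi c-\tfrac12[c,c]-\tfrac12\xi^a\xi^b(F_{\omega_0})_{ab}-\lambda Z^{(a)}(\omega-\omega_0)_a\Bigr).
\end{split}
\end{equation}
Up to normalisations and sign conventions, these are the formulas of \cite[Sections 5.2 and 6.2]{CCS}. In compact form,
\[
S=\langle\sC,B\gamma\rangle+\bigl\langle\gamma^\dag,\tfrac12[\gamma,\gamma]_\Sigma+\lambda\,\sz(\gamma)\bigr\rangle,
\]
where $[\cdot,\cdot]_\Sigma$ is the bracket of gauge parameters with the $t$-derivatives omitted.

The derivative of $S$ along constant shifts of $\lambda$ is
\[
\sH=\langle\sC,n_0\rangle-\langle\gamma^\dag,\sz(\gamma)\rangle .
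\]

\begin{definition}
Let $\calF$ be the space of formal series $\Phi(t)$, with $e(0)\in\mathcal U$, that solve the Euler--Lagrange equations of $\theta(\dot\Phi)+\sH(\Phi)$. We pull $\varpi$ and $S$ back to $\calF$ by evaluation at $t=0$.
\end{definition}

Setting the ghosts and their momenta to zero gives back $\calP$. Evaluation at $t=0$ also maps $\calF$ to the graded symplectic manifold $\calF_{PC}=F_{PC}\times T^*\mathfrak g[1]$ used in \cite{CCS}, where the momenta are smooth densities.

\subsection{The BFV structure}

\begin{theorem}\label{thm:BFV}
With no assumption on $g^\partial$, there is a vector field $Q$ of degree one on $\calF$ such that
\[
Q^2=0,\qquad\iota_Q\varpi=\delta S,\qquad QS=0,
\]
and its zero locus in $\calP$ is $\calC$. Over the nontrapping coframes the following holds as well.
\begin{enumerate}
\item The space $\calF$ is formally smooth, the form $\varpi$ is symplectic, and the map $\calF\to\calF_{PC}$ is injective. Hence $(\calF,\varpi,S)$ is a BFV structure on $\Sigma$.
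\item The linearisation of $Q$ at $q\in\calC$ has cohomology $\mathfrak k$, $T_q\calC/(T_q\calC)^\perp$ and $\mathfrak k^*$ in degrees $-1$, $0$ and $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: a gauge-fixed Lagrangian.} Consider the fields $\Psi=(q,n,\gamma,\bar\gamma,b)$ on $\Sigma\times\mathbb R$. Here $\bar\gamma$ and $b$ are dual to $n$ and have ghost numbers $-1$ and $0$. Set
\[
Q(q,n)=\rho_\gamma(q,n),\qquad Q\gamma=\tfrac12[\gamma,\gamma]=\tfrac12[\gamma,\gamma]_\Sigma+\lambda\dot\gamma,\qquad Q\bar\gamma=b,\qquad Qb=0 .
\]
This is the BRST differential of a Lie algebra action, together with a trivial pair, so $Q^2=0$. By \eqref{e:rhon},
\[
\sL_{\mathrm{gf}}:=\sL-Q\langle\bar\gamma,n-n_0\rangle=\sL-\langle b,n-n_0\rangle+\langle\bar\gamma,B\dot\gamma+\nabla_\bxi n-[c,n]\rangle,
\]
and $Q\sL_{\mathrm{gf}}=\partial_tK_\gamma$ by \eqref{e:noether}.

The equation obtained by varying $b$ is $n=n_0$. The one obtained by varying $n$ determines $b$ as $\sC$ plus terms bilinear in $\bar\gamma$ and $\gamma$. The other equations are those of $\sL_{\mathrm{gf}}|_{n=n_0}$, which equals $\theta(\dot\Phi)+\sH(\Phi)$ with $\gamma^\dag=B^*\bar\gamma$. So $\calF$ is the space of formal solutions for $\sL_{\mathrm{gf}}$.

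\emph{Step 2: Noether's theorem.} Write $\delta\sL_{\mathrm{gf}}=\langle\mathcal E,\delta\Psi\rangle+\partial_t\Theta$, where
\[
\Theta=\alpha+\langle\bar\gamma,B\,\delta\gamma+\lambda\,\delta n\rangle .
\]
Apply the Lie derivative $\mathcal L_Y$ along $Y=\epsilon Q$. Integrating the term $\langle\mathcal E,\delta(Y\Psi)\rangle$ by parts, we get
\[
\partial_t\bigl(\delta(\epsilon K_\gamma)-\mathcal L_Y\Theta-\beta\bigr)=\langle Y\mathcal E+\mathcal E',\delta\Psi\rangle,
\]
where $\mathcal E'$ and the one-form $\beta$ are linear in $\mathcal E$ and its derivatives. A local one-form has a unique expression $\sum_j\langle a_j,\partial_t^j\delta\Psi\rangle$. If it is not zero, its $t$-derivative contains a term with $j\geq1$. The right-hand side contains no such term, so the one-form in parentheses and the right-hand side both vanish.

The identity $Y\mathcal E=-\mathcal E'$ says that $Q$ is tangent to $\calF$. The other identity says that $\mathcal L_Y\Theta=\delta(\epsilon K_\gamma)$ on $\calF$. On $\calF$ we also have $\Theta=\theta$ and $\dot\gamma=\sz(\gamma)$. Therefore \eqref{e:noether} gives
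\[
\epsilon K_\gamma-\iota_Y\theta=\epsilon\bigl(K_\gamma-\alpha(\rho_\gamma q)+\langle\gamma^\dag,Q\gamma\rangle\bigr)=\epsilon S,
\]
and Cartan's formula yields $\iota_Q\varpi=\delta S$.

\emph{Step 3: the master equation.} From $\mathcal L_Q\varpi=0$ and $[Q,Q]=0$ we get $\delta(QS)=0$ on $\calF$. The Euler vector field of the ghost number is tangent to $\calF$, and $QS$ has ghost number two. Contracting with this vector field gives $2\,QS=0$. At a point of $\calP$ the only component of $Q$ that can be nonzero is $Q\gamma^\dag=B^*\sC$. By Lemma \ref{lem:cauchy}, the zero locus is $\calC$.

\emph{Step 4: nontrapping coframes.} The ghosts enter the Lagrangian bilinearly. At $q\in\calP$ the linearised equations therefore split into $D_q$, the operator $\partial_t-\sz$, and the adjoint of the latter. The last two are surjective on formal series, and their solutions are freely determined by their initial values. Theorem \ref{thm:structural}(2) now gives formal smoothness. The tangent space is $T_q\calP\oplus T^*\mathfrak g[1]$, an orthogonal sum, so $\varpi$ is symplectic by Theorem \ref{thm:structural}(3).

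Two points of $\calF$ with the same image in $\calF_{PC}$ have the same real part, by Theorem \ref{thm:structural}(1). Suppose that they agree modulo $\mathfrak m^j$, where $\mathfrak m$ is the maximal ideal of the coefficient algebra. Their difference modulo $\mathfrak m^{j+1}$ is then a tangent vector with zero image in $\calF_{PC}$. It lies in the kernel of $\varpi$, so it vanishes. By induction the two points coincide.

Finally, the linearisation of $Q$ at $q\in\calC$ is the complex
\[
\mathfrak g\xrightarrow{\ \varrho\ }T_q\calP\xrightarrow{\ B^*\sC'\ }\mathfrak g^\vee,
\]
where $\mathfrak g^\vee$ is the space of smooth dual densities. Its cohomology is computed by Theorem \ref{thm:firstclass}.
\end{proof}

\subsection{Comparison with the nondegenerate case}

\begin{proposition}\label{prop:nondegenerate}
Over coframes with nondegenerate $g^\partial$, the map $\calF\to\calF_{PC}$ is an isomorphism. The representative $\omega(0)$ is characterised by
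\begin{equation}\label{e:corrected}
\int_\Sigma e_ne^{[N-4]}d_\omega e\;v=\langle c^\dag,Z^{(a)}v_a\rangle\qquad\text{for all }v\in\Ker W,
\end{equation}
which is \eqref{e:structural} when the ghosts vanish. The statement is local: it also holds over any open subset of $\Sigma$ on which $g^\partial$ is nondegenerate.
\end{proposition}
\begin{proof}
Choose a complement of $\Ker W$ depending pointwise on $e$, and split $\omega=\bar\omega+v$ accordingly. The form $\theta$ does not depend on $v$, since $e^{N-3}v=0$ implies $e^{N-2}\delta v=0$. After an integration by parts, $\sH$ is a quadratic polynomial in $v$ with no derivatives of $v$, and it is stationary exactly when \eqref{e:corrected} holds.

By (A), the annihilator of $\Ker W$ is $e^{N-3}\Omega_\partial^{1,1}$. So (C) says that the quadratic part of this polynomial is nondegenerate. Thus $v$ is an auxiliary field, determined locally by the other fields. Eliminating it leaves Hamilton's equations on $\calF_{PC}$, for a two-form that is pointwise invertible. These express $\dot\Phi$ as a differential function of $\Phi$, so they have exactly one formal solution for each initial value.
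\end{proof}

\begin{remark}
In this case we recover the graded symplectic manifold and the expression for the action of \cite{CCS}. The action is evaluated on the representative \eqref{e:corrected}, which differs from the one fixed by \eqref{e:structural} by a term linear in $c^\dag$. For structural constraints with ghost-dependent terms on nondegenerate boundaries, compare \cite{CCSb}.
\end{remark}

\section{Limits of the generalisation}\label{s:limits}
In this section $\Lambda=0$ and $\Sigma$ is a torus. Both examples are made of plane waves. Take a constant frame $(E_+,E_-,E_1,\dots,E_{N-2})$ with $E_\pm$ lightlike, $\eta(E_+,E_-)=1$, and the $E_A$ orthonormal and orthogonal to $E_\pm$. Let the $x^A$ be periodic coordinates and set
\begin{equation}\label{e:wave}
\be=dy^+E_++dy^-E_-+\sum_Aa_A(y^+)\,dx^AE_A,\qquad a_1=ae^{\beta},\quad a_2=ae^{-\beta},\quad a_A=1\ \ (A\geq3).
\end{equation}
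Up to an overall sign, the torsion-free connection is $\sum_Aa_A'\,dx^AE_AE_-$. The frame components of its curvature are the functions $a_A''/a_A$, and the vacuum equations reduce to
\begin{equation}\label{e:ray}
a''=-(\beta')^2a .
\end{equation}

\subsection{The nontrapping condition cannot be dropped}

\begin{proposition}\label{prop:trapped}
For every $N\geq4$ there is a point $q\in\calC$ at which all three assertions of Theorem \ref{thm:structural} fail. The kernel of $\varpi_0$ on $T_q\calP$ contains an infinite-dimensional subspace that meets $\Ima\varrho$ only in zero. In particular, Theorems \ref{thm:firstclass}(2) and \ref{thm:BFV}(1) fail at $q$.
\end{proposition}
\begin{proof}
Let $y^-$ be periodic, and take $t=y^+$, $e_n=E_+$ and $\omega_0=0$. Then \eqref{e:wave} is in temporal gauge and $\Sigma$ is everywhere lightlike. Let $q$ be the flat solution $a=1$, $\beta=0$. The solution with $\beta=t^2$, $a(0)=1$ and $a'(0)=0$ has the same initial value, so uniqueness fails.

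Linearising at $q$, every formal series $h(t)$ gives a vector $X_h\in T_q\calC$, with $\delta\beta=h$ and $\delta a=0$. If $h=O(t^2)$, then $X_h(0)=0$, so $X_h$ is in the kernel of $\varpi_0$. If moreover $h\neq0$, its linearised curvature $\ddot h$ is not zero. Gauge variations of a flat solution have zero linearised curvature, so $X_h\notin\Ima\varrho$. Finally, $h=\delta_0$ gives a nonzero distribution supported in $\Sigma$ and annihilated by $D$, so $D$ is not surjective.
\end{proof}

The Misner space plays a similar role for the scalar field in \cite{CM}. We do not claim that the conclusions fail for every trapping coframe.

\subsection{No constraints of finite order suffice}

\begin{proposition}\label{prop:infinite}
For every $N\geq4$ and $m\geq1$ there is a smooth pair $(e,\omega)$ on $\Sigma$, such that $\det g^\partial$ has only simple zeros, with the following properties.
\begin{enumerate}
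\item At each point, its $m$-jet is that of the boundary value of a vacuum solution defined near $\Sigma$. In particular, $d_\omega e=0$ and $\sC(e,\omega)=0$.
\item It is not the boundary value of any formal solution.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma$ be given by $y^+=1-\cos\varphi$ and $y^-=\sin\varphi$, with the $x^A$ free. Choose $j$ with $2j-2\geq m$, take $\varepsilon>0$ small, and put
\[
\beta=\varepsilon\sin^{2j+1}\varphi=\pm\varepsilon\bigl(y^+(2-y^+)\bigr)^{j+1/2}.
\]
This is a two-valued function of $y^+$, with one branch for each half of the circle. Its derivative
\[
\beta'=\varepsilon(2j+1)\sin^{2j-1}\varphi\,\cos\varphi
\]
is smooth in $\varphi$, and $(\beta')^2$ is a polynomial in $y^+$. Solve \eqref{e:ray} with $a(0)=1$ and $a'(0)=0$. The solution is smooth and single valued, and it is positive on $[0,2]$ for small $\varepsilon$. Hence the coframe \eqref{e:wave} and its connection pull back to a smooth pair $(e,\omega)$ on $\Sigma$. The determinant of $g^\partial$ is a positive multiple of $\sin2\varphi$.

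(1) Near a point with $\sin\varphi\neq0$, cut off the relevant branch of $\beta$ near $y^+=0$ and $y^+=2$. Solve \eqref{e:ray} again, with the same values of $a$ and $a'$ at that point. The new $\beta'$ is still $O(\varepsilon)$, so this gives a smooth solution near all of $\Sigma$, with the same germ of boundary values. At $\varphi=0$ or $\varphi=\pi$, replace $\beta$ by $0$ and $a$ by its tangent line. This is again a solution near $\Sigma$, and its boundary value agrees with $(e,\omega)$ to order $2j-2$ at that point.

(2) Suppose that a formal solution exists. For small $\varphi\neq0$ the metric $g^\partial$ is nondegenerate. By Lemma \ref{lem:cauchy} and Proposition \ref{prop:nondegenerate}, the formal solution agrees there with the plane wave, up to a transformation that is the identity over $\Sigma$. The frame is parallel along $\partial_+$. So one frame component of the $(j-1)$-st covariant derivative of the curvature equals, up to sign,
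\[
\partial_+^{\,j-1}\bigl(a_1''/a_1\bigr)=\partial_+^{\,j-1}\bigl(\beta''+2a'\beta'/a\bigr)=\beta^{(j+1)}+O(1).
\]
This grows like $(y^+)^{-1/2}$ as $\varphi\to0$. For a formal solution it would be a smooth function on $\Sigma$, which is a contradiction.
\end{proof}

\appendix
\section{Proofs of the lemmas of Section \ref{s:technical}}\label{s:appendix}

\begin{proof}[Proof of Lemma \ref{lem:symbol}]
Work at one point, and let $X=(u,w)$ satisfy $\iota_{\partial_t}u=\iota_{\partial_t}w=0$. Define the symbols of the linearised curvature and torsion, and of the two field equations, by
\[
\sR=\zeta w,\qquad\sT=\zeta u+[w,\be],\qquad A=\be^{[N-3]}\sR,\qquad A'=\be^{[N-3]}\sT .
\]
By \eqref{e:evolution}, $\sigma(\zeta)X=(\iota_{\partial_t}A,-\iota_{\partial_t}A')$. Call a quantity \emph{known} if it is obtained from $\sigma(\zeta)X$ by a linear map that is polynomial in $\zeta$ and smooth in the base point. We show that $\tau^4pX$ is known.

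\emph{The field equations.} We have $\zeta A=0$. Since $A$ is an $(N-1)$-form, this expresses $\tau$ times its component without $dt$ through $k$ and $\iota_{\partial_t}A$. So $\tau A$ is known. Next, $\zeta A'=[\sR,\be^{[N-2]}]$. For $c\in\bigwedge^2\calV$, invariance of the product with values in $\bigwedge^N\calV$ gives
\[
c\,[\sR,\be^{[N-2]}]=[c,\sR]\,\be^{[N-2]}=-[c,\be]\,A .
\]
So $\zeta A'$ is a linear function of $A$, and the same argument shows that $\tau^2A'$ is known. By (B), $\tau^2\sT$ is known. The form $A$ is the Einstein tensor of $\sR$, so $\tau^2$ times the Ricci contraction of $\sR$ is known too.

\emph{The curvature.} The map $w\mapsto[w,\be]$ on bulk one-forms is bijective; this is the algebraic fact behind the Levi-Civita connection. Write $w=w^0+\kappa$ with $[\kappa,\be]=\sT$, so that $\tau^2\kappa$ is known. Then $\sR^0=\zeta w^0$ satisfies $[\sR^0,\be]=0$ and $\zeta\sR^0=0$. Thus it has the symmetries of a Riemann tensor and obeys the second Bianchi identity. Let $\sR^0_{\nu\beta}=g^{\mu\alpha}\sR^0_{\mu\nu\alpha\beta}$; then $\tau^2\sR^0_{\nu\beta}$ is known. Contracting the Bianchi identity in two ways gives
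\[
\zeta^\mu\sR^0_{\mu\nu\alpha\beta}=\zeta_\alpha\sR^0_{\nu\beta}-\zeta_\beta\sR^0_{\nu\alpha},\qquad
p\,\sR^0_{\mu\nu\alpha\beta}=\zeta_\mu\zeta^\rho\sR^0_{\rho\nu\alpha\beta}-\zeta_\nu\zeta^\rho\sR^0_{\rho\mu\alpha\beta}.
\]
Hence $\tau^2p\,\sR^0$ is known, and so is $\tau^2p\,\sR=\tau^2p\,(\sR^0+\zeta\kappa)$.

\emph{The fields.} We have $\tau w=\iota_{\partial_t}\sR$ and $\tau u=\iota_{\partial_t}\sT+[w,e_n]$. So $\tau^3pw$ and $\tau^4pu$ are known. This produces a polynomial matrix $\tilde\sigma$ with $\tilde\sigma\sigma=\tau^4p\,\mathrm{Id}$. As $\sigma$ is a square matrix, $\tilde\sigma=\tau^4p\,\sigma^{-1}$ wherever $\tau p\neq0$. The degrees of homogeneity follow from those of $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layers}]
Suppose first that $U=\ell$. After localising in a chart, the Fourier transform $\hat\ell=\sum_j\hat\ell_j(k)(i\tau)^j$ is a polynomial in $\tau$ of bounded degree. All norms on such polynomials are equivalent. So, for every compact interval $\mathcal I$ of positive length,
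\[
\int_{|k|\mathcal I}|\hat\ell(k,\tau)|^2\,d\tau\asymp\sum_j|k|^{2j+1}|\hat\ell_j(k)|^2 .
\]
Consequently, for $k\neq0$ and any real $\tau$,
\begin{equation}\label{e:WF}
k+\tau\,dt\notin\WF_s(\ell)\quad\Longleftrightarrow\quad k\notin\WF_{s+j+1/2}(\ell_j)\ \text{ for all }j .
\end{equation}
The right-hand side does not involve $\tau$, which proves (1).

If $\ell$ is $H^s$ in $\Gamma$, then $\ell_j\in H^{s+j+1/2}(\Sigma)$ by \eqref{e:WF}. Moreover, a conic neighbourhood of $dt$ contains, for each fixed $k$, all sufficiently large $\tau$. Convergence of the integral over $\tau$ then forces $\ell_j=0$ for $j\geq-s-\frac12$. Conversely, these two conditions on the coefficients imply $\ell\in H^s$, by integrating over $\tau$.

In general, put $f_j=\partial_t^jf(0)$. For every $M$,
\[
\partial_t^MU=\ell^{M}+\vartheta\,\partial_t^Mf,\qquad \ell^{M}:=\partial_t^M\ell+\sum_{j<M}f_j\,\delta_0^{(M-1-j)} .
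\]
The term $\vartheta\,\partial_t^Mf$ is locally $H^{\min(r,0)}$, hence $H^{s-M}$ for large $M$. Since $\partial_t^M$ is elliptic in $\Gamma$, the sets $\WF_s(U)$ and $\WF_{s-M}(\ell^{M})$ agree in $\Gamma$. This proves (1).

For (2), apply the conditions found above to the coefficients of $\ell^{M}$. For the $\ell_j$ we obtain the same conditions as before, so $\ell\in H^s$. For the $f_j$ we obtain $f_j\in H^{s-j-1/2}(\Sigma)$, and $f_j=0$ when $j\leq s-\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
Fix $s$. The space $\{y\in F^*:\calT^*y\in E^*_s\}$ is contained in $F^*_{s'}$. It is complete for both of the norms
\[
\|y\|_{s'}+\|\calT^*y\|_s\qquad\text{and}\qquad\|y\|_{s'-1}+\|\calT^*y\|_s,
\]
so these norms are equivalent. The inclusion $F^*_{s'}\subset F^*_{s'-1}$ is compact. The usual compactness argument then shows that $\|y\|_{s'}\leq C\|\calT^*y\|_s$ for all $y$ in this space that are $H^{s'}$-orthogonal to $\Ker\calT^*$.

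The polar of a neighbourhood of zero in $E$ is bounded in some $E^*_s$. By the estimate, its intersection with $\Ima\calT^*$ equals its intersection with the image of a closed ball of $F^*_{s'}$. This image is weak$^*$ compact, so the intersection is weak$^*$ closed. By the Krein--\v Smulian theorem, $\Ima\calT^*$ is weak$^*$ closed. By the closed range theorem for Fr\'echet spaces, $\Ima\calT$ is closed; see \cite[Chapter IV]{Sch} for both theorems. The two identities now follow from the Hahn--Banach theorem.
\end{proof}

\end{document}
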